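\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Atomic radiative corrections to all orders from the classical zero-point field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the classical zero-point field (\textsc{zpf}) reproduces the nonrelativistic dipole \textsc{qed} of a bound electron exactly in the fine-structure constant $\alpha$. The amplitudes between complete sets of states of atom and photons are averages of the solution of one Schr\"{o}dinger equation, driven by a real, free \textsc{zpf} without cutoff. Radiation reaction enters only through the substitution $V\rightarrow\exp(i\hbar\tau\nabla^{2}/4m)V$, with $\tau=2e^{2}/3mc^{3}$, and a fixed phase on the initial and final states. Both sides of the identity are constructed nonperturbatively, for potentials renormalized at Bethe's frequency whose wave numbers lie below $\sqrt{3\pi/2\alpha}\,mc/\hbar\simeq25\,mc/\hbar$. This bound cannot be raised. A second exact identity holds at finite cutoff and covers the Coulomb potential. The first-order terms are Bethe's shift and Einstein's $A$ coefficients; at second order radiation reaction begins to contribute to the shift. We also obtain an exact phase-space equation.

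Keywords: Zero-point field, Radiation reaction, Lamb shift, Stochastic Schr\"{o}dinger equation
\end{abstract}

\section{Introduction}

A classical random field with mean energy $\hbar\omega/2$ per mode accounts for the leading radiative effects on an atom. Welton \cite{Welton} used it to explain the Lamb shift. Cetto, de la Pe\~{n}a and Vald\'{e}s-Hern\'{a}ndez \cite{CPV}, working in stochastic electrodynamics (\textsc{sed}), combined it with radiation reaction and recovered the lifetimes, the Lamb shift and their thermal corrections to first order in $\alpha$. They left open whether a finer description would depart from quantum electrodynamics (\textsc{qed}).

This paper shows that, for quantum matter, the agreement can be made exact. As in \cite{CPV}, the electron is nonrelativistic and spinless, and the dipole approximation is made. We first construct the \textsc{qed} Hamiltonian without ultraviolet cutoff, and find the range of potentials for which the construction works. We then derive the main result, Eq.~(\ref{main}), which gives the whole unitary evolution of atom and field as an average over the classical \textsc{zpf}. Its counterpart at finite cutoff is Eq.~(\ref{finite}). Finally we draw the consequences for level shifts, energy balance and the phase-space description.

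Several earlier results delimit what is new. The separation into vacuum fluctuations and radiation reaction \cite{DDC} has been carried to order $\alpha^{2}$ for two atoms \cite{ZCY}. The harmonic oscillator has been solved exactly \cite{FLO}, also in the point limit \cite{BNP}. For other potentials, Welton's effective potential has been derived rigorously at fixed cutoff \cite{Arai,Matsuzawa}. With retardation included, the cutoff has been removed to first order in $\alpha$ \cite{HS}, and the binding energy is known through $\alpha^{5}\ln\alpha$ at fixed cutoff \cite{BCVV}. The Wigner representation of \textsc{qed} is exact, but keeps the field modes as dynamical variables \cite{Santos}.

The closest methods come from the theory of open systems. The influence functional \cite{FV} can be represented by two complex noises \cite{SG}, and for Ohmic friction by one real noise \cite{SM}. For a two-level system in the scaling limit the bath commutator becomes a step function \cite{Leggett}, which Orth, Imambekov and Le Hur \cite{OIL} use to obtain a stochastic equation with real noise. We rely on the same property, and on an expansion in Fourier components of the potential as in \cite{FZ}. Those treatments concern the reduced density matrix. To our knowledge, neither the representation of the complete atom-field evolution by a free classical field, nor its construction without cutoff for an atom with nonlinear forces, has been given before.

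The quantum mechanics of the electron is assumed here; we do not try to derive it from the \textsc{zpf}. Sections \ref{first} and \ref{balance} use formal perturbation theory to interpret the results. The other derivations are nonperturbative and do not depend on those two sections.

\section{The atom and the field}

\subsection{The classical field and the potential}

We set $\hbar=c=1$, so that $\alpha=e^{2}$, and write
\begin{equation}
\tau=\frac{2\alpha}{3m},\qquad \kappa=\frac{\tau}{\pi m},\qquad \epsilon=\frac{\tau}{4m}=\frac{\pi\kappa}{4}.
\end{equation}
Positions, momenta and wave numbers are three-dimensional vectors. The \textsc{zpf} is a Gaussian field whose electric components have the correlation $(4\pi/3)\int\rho_{0}\cos\omega(t-t')\,d\omega$, with $\rho_{0}=\omega^{3}/2\pi^{2}$. It gives a free electron a displacement $\xi(t)$, with $m\ddot{\xi}=eE$ and spectrum $\kappa/\omega$. We regularize this spectrum as
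\begin{equation}
g^{2}(\omega)=\frac{\kappa}{\omega}\,\chi(\omega/\Lambda),
\end{equation}
where $\chi\geq0$ is nonincreasing and integrable, and $\chi(0^{+})=1$.

Only differences of displacements are defined. Let $\nu$ be a real vector measure on the time axis, with compact support and total weight zero; we call such a measure neutral. Then $\xi_{\Lambda}(\nu)=\int\xi_{\Lambda}(s)\cdot\nu(ds)$ is a centered Gaussian variable of variance
\begin{equation}
N_{\Lambda}(\nu)=\int_{0}^{\infty}g^{2}|\tilde{\nu}|^{2}d\omega,\qquad \tilde{\nu}(\omega)=\int e^{i\omega s}\nu(ds). \label{N}
\end{equation}
For a scalar measure, $\xi_{\Lambda}(\nu)$ denotes the corresponding vector. The average over the field is written $\E$.

Fix a reference frequency $\omega_{c}$, for instance Bethe's $\omega_{c}=m$. For $\Lambda\geq\omega_{c}$, the modes above $\omega_{c}$ give each component of $\xi$ the variance
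\begin{equation}
\ell_{\Lambda}=\int_{\omega_{c}}^{\infty}g^{2}d\omega\leq\kappa\ln(r_{0}\Lambda),\qquad r_{0}=\frac{1}{\omega_{c}}\exp\int_{1}^{\infty}\chi(u)\frac{du}{u}, \label{ell}
\end{equation}
and $\ell_{\Lambda}/\ln\Lambda\rightarrow\kappa$. These modes smear the potential. We hold the smeared potential $V$ fixed, and denote the bare one by $V_{\Lambda}$:
\begin{equation}
V(x)=\int e^{ik\cdot x}\mu(dk),\qquad V_{\Lambda}(x)=\int e^{\ell_{\Lambda}k^{2}/2}e^{ik\cdot x}\mu(dk). \label{V}
\end{equation}
Here $V$ is real and $\mu$ is a complex measure of finite total variation $v$. We assume that $\mu$ has bounded support, call $K$ the largest $|k|$ in it, and put $a=\kappa K^{2}$. Except in sections \ref{sharp} and \ref{fin} we require
\begin{equation}
a<1,\qquad\text{that is,}\qquad K<m\sqrt{3\pi/2\alpha}. \label{cond}
\end{equation}
No smallness of $V$ is needed.

For $\alpha=1/137$ the bound is $25.4\,m$, far above the momenta that a nonrelativistic theory can describe. An example is the Coulomb potential with the wave numbers above $K$ removed, $V=-(2Z\alpha/\pi|x|)\,\mathrm{Si}(K|x|)$. In first order this removal moves the $1s$ level by about $(32/3\pi)(Z\alpha)^{5}m^{4}/K^{3}$. For hydrogen and $K=25\,m$, that is less than $10^{-4}$ of the Lamb shift.

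\subsection{The quantized field}

In the dipole approximation the electron couples to three families of modes, with $[b_{i}(\omega),b_{j}^{\dagger}(\omega')]=\delta_{ij}\delta(\omega-\omega')$, vacuum $\Omega$ and energy $H_{f}$. The Hamiltonian, defined as a form on the form domain $\mathcal{Q}$ of $p^{2}+H_{f}$, is
\begin{equation}
H_{\Lambda}=\frac{p^{2}}{2m}+V_{\Lambda}(x)+\int_{0}^{\infty}\omega\,(b+igp)^{\dagger}\cdot(b+igp)\,d\omega. \label{HL}
\end{equation}
Expansion of the product gives the usual coupling $-(e/m)p\cdot A$ and a bare mass with $1/m_{0}=1/m+2\int\omega g^{2}d\omega$, so that $m$ is the observed mass.\footnote{The term in $A^{2}$ is absorbed by a canonical transformation of the field, which changes the cutoff function \cite{Spohn}. The model of \cite{FLO}, with Drude frequency $\omega_{D}$, corresponds to $\chi(u)=1/(1+u^{2})$ and $\Lambda=\omega_{D}/(1-\tau\omega_{D})$. The limit $\Lambda\rightarrow\infty$ is that of zero bare mass, which has no runaway solutions \cite{FO}. Our proofs start from Eq.~(\ref{HL}).}

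The operator that corresponds to $\xi_{\Lambda}(t)$ is $\hat{\xi}(t)=\int g\,(be^{-i\omega t}+b^{\dagger}e^{i\omega t})\,d\omega$. It satisfies
\begin{equation}
\langle\Omega|e^{i\hat{\xi}(\nu)}|\Omega\rangle=\E\,e^{i\xi_{\Lambda}(\nu)},\qquad [\hat{\xi}_{i}(t),\hat{\xi}_{j}(s)]=-4i\epsilon\,\delta_{ij}\,\sigma_{\Lambda}(t-s), \label{comm}
\end{equation}
where
\begin{equation}
\sigma_{\Lambda}(t)=\frac{2}{\pi}\int_{0}^{\infty}\chi(\omega/\Lambda)\frac{\sin\omega t}{\omega}\,d\omega\ \longrightarrow\ \mathrm{sign}\,t. \label{sigma}
\end{equation}
The convergence is bounded, since $\sigma_{\Lambda}(t)$ is the average of $(2/\pi)\mathrm{Si}(u\Lambda t)$ over the probability measure $-d\chi(u)$. Equation (\ref{sigma}) expresses Huygens' principle: the fields at one point and different times commute.

Let $\hat{\xi}^{>}$ and $\hat{\xi}^{<}$ be the parts of $\hat{\xi}(0)$ above and below $\omega_{c}$. The Kramers transformation $e^{ip\cdot\hat{\xi}^{>}}$ sends $x$ to $x+\hat{\xi}^{>}$, and $b$ to $b-igp$ for $\omega>\omega_{c}$. It turns $H_{\Lambda}$ into
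\begin{equation}
H_{\Lambda}'=H_{\Lambda}^{0}+W_{\Lambda},\qquad W_{\Lambda}=\int\mu(dk)\,e^{ik\cdot x}:\!e^{ik\cdot\hat{\xi}^{>}}\!:\,. \label{Hprime}
\end{equation}
Here $H_{\Lambda}^{0}$ is (\ref{HL}) without potential and with $g$ set to zero above $\omega_{c}$, and the colons denote normal order.

\subsection{Removal of the cutoff\label{removal}}

Since $\int_{0}^{\omega_{c}}\omega g^{2}d\omega\leq\kappa\omega_{c}$, the triangle inequality places $H_{\Lambda}^{0}$ between two fixed positive multiples of $p^{2}+H_{f}$. It also converges in the norm of forms on $\mathcal{Q}$, because $\sqrt{\omega}g$ converges in $L^{2}(0,\omega_{c})$.

To treat $W_{\Lambda}$, divide the frequencies into shells $2^{j}\omega_{c}\leq\omega<2^{j+1}\omega_{c}$, $j\geq0$. Let $B_{j}$ be the factor of the normally ordered exponential that belongs to shell $j$. The variance of a shell is at most $\kappa\ln2$, whence $\Vert B_{j}\Vert\leq2^{a/2}$. We write
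\begin{equation}
e^{ik\cdot x}:\!e^{ik\cdot\hat{\xi}^{>}}\!:\ =e^{ik\cdot x}+\sum_{j\geq0}A_{j},\qquad A_{j}=e^{ik\cdot x}B_{0}\cdots B_{j-1}(B_{j}-1),
\end{equation}
with $\Vert A_{j}\Vert\leq3\cdot2^{ja/2}$. Let $P_{j}$ project on the vacuum of shell $j$. Normal order gives $P_{j}A_{j}P_{j}=0$, and $1-P_{j}\leq H_{f}/(2^{j}\omega_{c})$. Therefore
\begin{equation}
|\langle\Psi|A_{j}|\Psi\rangle|\leq2\Vert A_{j}\Vert\,\Vert\Psi\Vert\,\Vert(1-P_{j})\Psi\Vert\leq\frac{6\cdot2^{-j(1-a)/2}}{\sqrt{\omega_{c}}}\Vert\Psi\Vert\,\Vert H_{f}^{1/2}\Psi\Vert. \label{Aj}
\end{equation}
For $a<1$ this is summable, uniformly in $k$ and in $\Lambda\leq\infty$. Thus $W_{\Lambda}$ has relative form bound zero with respect to $H_{f}$, with uniform constants.

For real functions $f,f'$ supported above $\omega_{c}$, the fields $\phi(f)=\int f\cdot(b+b^{\dagger})d\omega$ commute, so that
\begin{equation*}
\Vert(e^{i\phi(f)}-e^{i\phi(f')})\Psi\Vert\leq\Vert\phi(f-f')\Psi\Vert\leq C\Vert f-f'\Vert_{2}\,\Vert(H_{f}+1)^{1/2}\Psi\Vert.
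\end{equation*}
Here and below, $C$ denotes constants independent of $\Lambda$. Each $A_{j}$ consequently converges in form norm, uniformly for $|k|\leq K$, and by (\ref{Aj}) so does $W_{\Lambda}$. The standard theorems on closed forms (\cite{RS}, Theorems X.17 and VIII.25) give our first result.

\emph{If $a<1$, then $H_{\Lambda}'$ converges in the norm-resolvent sense to a self-adjoint operator $H$, which is bounded below and independent of $\chi$.}

The compression of $H$ to the vacuum of the modes above $\omega_{c}$ is Bethe's Hamiltonian \cite{Bethe}, with potential $V$ and sharp cutoff $\omega_{c}$. In $H$ itself the modes of all frequencies remain coupled.

\subsection{The bound on the wave numbers is sharp\label{sharp}}

Suppose now that $a>1$. Take $\Phi=\psi\otimes\Omega$, with $\psi$ a normalized Gaussian. The contraction of two normally ordered exponentials is $e^{\ell_{\Lambda}k\cdot k'}$, and its expansion gives
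\begin{equation}
\Vert W_{\Lambda}\Phi\Vert^{2}=\sum_{n\geq0}\frac{\ell_{\Lambda}^{n}}{n!}\Vert\psi\,\nabla^{\otimes n}V\Vert^{2}, \label{WPhi}
\end{equation}
where $\nabla^{\otimes n}V$ is the tensor of $n$th derivatives.

We claim that $\limsup\Vert\psi\nabla^{\otimes n}V\Vert^{1/n}\geq K$. Otherwise $\sum K_{1}^{-2n}|\nabla^{\otimes n}V(x_{0})|^{2}$ would be finite for some $K_{1}<K$ and some $x_{0}$. The Taylor series would then give $|V(x_{0}+z)|\leq Ce^{K_{1}|z|}$ for complex $z$. As $V$ is bounded for real arguments, the Phragm\'{e}n-Lindel\"{o}f and Paley-Wiener theorems would confine $\mu$ to $|k|\leq K_{1}$, contrary to the definition of $K$.

Along a sequence of $n$ that realizes the upper limit, choose $\Lambda$ so that $\ell_{\Lambda}K^{2}=n$, and keep only the $n$th term of (\ref{WPhi}). By Stirling's formula, $\Vert W_{\Lambda}\Phi\Vert^{2}\geq\Lambda^{a-\delta}$ for any $\delta>0$ and all large $\Lambda$ in this sequence. On the other hand $\Vert W_{\Lambda}\Vert\leq C\Lambda^{a/2}$. The coherent state $e^{ik\cdot\hat{\xi}^{>}}\Omega$ has energy at most $C\Lambda$, so $\langle W_{\Lambda}\Phi|H_{\Lambda}^{0}|W_{\Lambda}\Phi\rangle\leq C\Lambda^{a+1}$. With $\beta=\max(1,a/2)<a$, the vector $\Psi=\Phi-\lambda W_{\Lambda}\Phi$ therefore satisfies
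\begin{equation*}
\langle\Psi|H_{\Lambda}'|\Psi\rangle\leq C-2\lambda\Lambda^{a-\delta}+C\lambda^{2}\Lambda^{a+\beta}.
\end{equation*}
For $\lambda=\Lambda^{-\beta-2\delta}$ and $3\delta<a-\beta$, the right-hand side tends to $-\infty$ while $\Vert\Psi\Vert\rightarrow1$.

\emph{If $a>1$, the operators $H_{\Lambda}$ have no common lower bound, whatever the shape or strength of the potential.} The case $a=1$ is not decided here.

\section{Transition amplitudes to all orders}

\subsection{The Schr\"{o}dinger equation in the zero-point field\label{sse}}

Let $\varphi$ be a smooth real function with unit integral and compact support in $s<0$. We measure the displacement from its past average, $\zeta_{\Lambda}(t)=\xi_{\Lambda}(\delta_{t}-\varphi)$, and consider
\begin{equation}
i\frac{\partial\psi_{t}}{\partial t}=\left[\frac{p^{2}}{2m}+\big(e^{i\epsilon\nabla^{2}}V_{\Lambda}\big)\big(x+\zeta_{\Lambda}(t)\big)\right]\psi_{t}. \label{S}
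\end{equation}
This is Welton's description, supplemented by the factor $e^{i\epsilon\nabla^{2}}$. The field is real and is not acted on by the atom. We show first that the propagator $U_{\Lambda}(t)$ of (\ref{S}) has a limit. The estimate is of a kind familiar from Coulomb gases and imaginary multiplicative chaos \cite{Froehlich,JSW}.

Since $H$ does not depend on $\chi$, we may choose a convenient cutoff. Let $c(s)$ be the autocorrelation of a smooth real function supported in $[-1/2,1/2]$, normalized to $c(0)=1$. Then $c(s)=\int_{0}^{\infty}w(u)\cos us\,du$ with $w\geq0$, and we take $\chi(u)=\int_{u}^{\infty}w$. From $\chi(\omega/\Lambda)/\omega=\int_{1/\Lambda}^{\infty}w(r\omega)dr$ we obtain
\begin{equation}
N_{\Lambda}(\nu)=\kappa\int_{1/\Lambda}^{\infty}Q_{r}(\nu)\frac{dr}{r},\qquad Q_{r}(\nu)=\iint c\Big(\frac{s-s'}{r}\Big)\nu(ds)\cdot\nu(ds'). \label{Q}
\end{equation}
The form $Q_{r}$ is nonnegative on all measures, neutral or not. Raising $\Lambda$ is understood as adding an independent field, which carries the new range of $r$.

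For a neutral measure $\nu$ made of a smooth part and point charges $k_{j}\delta_{t_{j}}$, with $|k_{j}|\leq K$, define
\begin{equation}
Y_{\Lambda}(\nu)=\exp\Big[\tfrac{1}{2}\ell_{\Lambda}\sum_{j}k_{j}^{2}+i\xi_{\Lambda}(\nu)\Big].
\end{equation}
For two such measures and $\Lambda\leq\Lambda'$,
\begin{align}
2\ln\E\big[Y_{\Lambda}^{\ast}(\nu)Y_{\Lambda'}(\nu')\big]={}&\ell_{\Lambda}\sum k_{j}^{2}+\ell_{\Lambda'}\sum k_{j}'^{\,2} \notag\\
&-\kappa\int_{1/\Lambda}^{\infty}Q_{r}(\nu'-\nu)\frac{dr}{r}-\kappa\int_{1/\Lambda'}^{1/\Lambda}Q_{r}(\nu')\frac{dr}{r}. \label{mixed}
\end{align}
Now let $j$ run over the charges of both measures, and let $\Lambda_{j}$ be the cutoff attached to charge $j$. Let $d_{j}>0$ be its distance from all other charges and from the supports of the smooth parts. For $r<d_{j}$ this charge has no cross terms in $Q_{r}$ and contributes exactly $k_{j}^{2}$. What remains after removing all such charges is nonnegative. By (\ref{ell}), the expression (\ref{mixed}) is thus at most $\kappa\sum k_{j}^{2}[\ln(r_{0}\Lambda_{j})-\ln(\Lambda_{j}d_{j})]$, whence
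\begin{equation}
0<\E\big[Y_{\Lambda}^{\ast}(\nu)Y_{\Lambda'}(\nu')\big]\leq\prod_{j}(r_{0}/d_{j})^{\kappa k_{j}^{2}/2}. \label{Onsager}
\end{equation}
The case $\nu=0$ bounds $\E Y_{\Lambda'}(\nu')$. Further, (\ref{mixed}) has a limit as $\Lambda,\Lambda'\rightarrow\infty$. Indeed $\ell_{\Lambda}-\kappa\ln\Lambda$ converges, and for $r<\min d_{j}$ the smooth parts add only $O(r)$ to $Q_{r}$.

Suppose that there are $n$ charges in all, that they lie in $(0,t)$, and that the smooth parts vanish there. The charges divide the interval into gaps $s_{0},\ldots,s_{n}$, and each $d_{j}$ is at least the smaller of the two adjacent gaps. With $T=\max(r_{0},t)$, the product in (\ref{Onsager}) is at most $\prod_{i=0}^{n}(T/s_{i})^{a}$. The integral of this majorant over the ordered times is
\begin{equation}
I_{n}=\frac{\left[T^{a}t^{1-a}\,\Gamma(1-a)\right]^{n+1}}{t\,\Gamma\big((n+1)(1-a)\big)}, \label{In}
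\end{equation}
which for $a<1$ decreases faster than any exponential in $n$.

The $n$th term of the Dyson series of (\ref{S}) is
\begin{equation}
U_{\Lambda}^{(n)}(t)=(-i)^{n}\int_{(n)}e^{-i\epsilon\sum k_{j}^{2}}\,Y_{\Lambda}\Big(\sum_{j}k_{j}(\delta_{t_{j}}-\varphi)\Big)\,M. \label{Dyson}
\end{equation}
Here $\int_{(n)}$ denotes integration over $0<t_{1}<\dots<t_{n}<t$ and over $\mu(dk_{1})\cdots\mu(dk_{n})$, and
\begin{equation*}
M=e^{-i(t-t_{n})p^{2}/2m}e^{ik_{n}\cdot x}\cdots e^{-i(t_{2}-t_{1})p^{2}/2m}e^{ik_{1}\cdot x}e^{-it_{1}p^{2}/2m}
\end{equation*}
is unitary and independent of the field. The average $\E\langle U_{\Lambda}^{(n)}\psi|U_{\Lambda'}^{(n)}\psi\rangle$ involves $2n$ charges, so its modulus is at most $\binom{2n}{n}v^{2n}I_{2n}\Vert\psi\Vert^{2}$. By dominated convergence it has a limit as $\Lambda,\Lambda'\rightarrow\infty$. Each $U_{\Lambda}^{(n)}\psi$ is therefore a Cauchy family in mean square, and the square roots of the bounds are summable.

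\emph{For $a<1$, every $t>0$ and every $\psi\in L^{2}$, the solution $U_{\Lambda}(t)\psi$ converges in mean square to a limit $U(t)\psi$.}

\subsection{Equivalence with QED\label{equiv}}

Let $F$ be a smooth neutral vector function of time. We describe atom and field by the states
\begin{equation}
|\psi;\varphi,F\rangle_{\Lambda}=e^{-ip\cdot\hat{\xi}^{<}}e^{i\hat{\xi}(p\varphi+F)}\,\psi\otimes\Omega. \label{states}
\end{equation}
The function $\varphi$ fixes the photon cloud of the electron, and $F$ adds a coherent pulse of radiation.

The two exponentials are separately infrared divergent, but their product is not. For each $p$ it creates the coherent state of amplitude $ig(p\tilde{\varphi}+\tilde{F}-p\,1_{\omega<\omega_{c}})$, with the phase $\exp[ip\cdot\int_{0}^{\omega_{c}}g^{2}\,\mathrm{Im}(p\tilde{\varphi}+\tilde{F})d\omega]$. This defines (\ref{states}), and shows by dominated convergence that it has a limit $|\psi;\varphi,F\rangle$ as $\Lambda\rightarrow\infty$. In the intermediate steps we set $g=0$ below a small frequency. At fixed $\Lambda$ this frequency can be sent to zero in the final formulas: the states converge, the Hamiltonians converge in form norm, and the Dyson series contain only neutral measures and are dominated by exponential series.

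Let $\varphi,F$ be supported in $s<0$, and let $\varphi',F'$ be functions of the same kind supported in $s>0$. A subscript $t$ denotes translation, $F_{t}'(s)=F'(s-t)$. We calculate
\begin{equation*}
\mathcal{A}_{\Lambda}(t)={}_{\Lambda}\langle\psi';\varphi',F'|e^{-iH_{\Lambda}'t}|\psi;\varphi,F\rangle_{\Lambda}.
\end{equation*}
The operator $e^{ip\cdot\hat{\xi}^{<}}$ completes the Kramers transformation, and turns $H_{\Lambda}'$ into
\begin{equation}
\frac{p^{2}}{2m}+H_{f}+V_{\Lambda}\big(x+\hat{\xi}(0)\big). \label{KH}
\end{equation}
We expand in the bounded last term. At order $n$ an initial momentum $p$ becomes $p'=p+\sum k_{j}$, and the field contributes $\langle\Omega|e^{i\hat{\xi}(\nu_{n+1})}\cdots e^{i\hat{\xi}(\nu_{0})}|\Omega\rangle$, with
\begin{equation*}
\nu_{0}=p\varphi+F,\qquad \nu_{j}=k_{j}\delta_{t_{j}}\quad(1\leq j\leq n),\qquad \nu_{n+1}=-p'\varphi_{t}'-F_{t}'.
\end{equation*}
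The total weights $q_{j}$ of these measures are $p,k_{1},\ldots,k_{n},-p'$, so $\nu=\sum\nu_{j}$ is neutral. Combining the exponentials with the help of (\ref{comm}) gives
\begin{equation}
\mathcal{A}_{\Lambda}(t)=\sum_{n}(-i)^{n}\int_{(n)}\int d^{3}p\;\psi'^{\ast}(p')\psi(p)\,M_{p}\;e^{i\Theta_{\Lambda}}\,\E Y_{\Lambda}(\nu). \label{AL}
\end{equation}
The wave functions are in momentum space, $M_{p}$ is the phase in $M|p\rangle=M_{p}|p'\rangle$, and
\begin{equation}
\Theta_{\Lambda}=2\epsilon\sum_{i>j}\iint\sigma_{\Lambda}(s-s')\,\nu_{i}(ds)\cdot\nu_{j}(ds'). \label{Theta}
\end{equation}

The quantum nature of the field is now confined to $\Theta_{\Lambda}$. For $i>j$ the support of $\nu_{i}$ lies after that of $\nu_{j}$. Hence, by (\ref{sigma}) and $\sum q_{j}=0$,
\begin{equation}
\Theta_{\Lambda}\ \longrightarrow\ \Theta=2\epsilon\sum_{i>j}q_{i}\cdot q_{j}=-\epsilon\Big(p^{2}+\sum_{j=1}^{n}k_{j}^{2}+p'^{2}\Big). \label{key}
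\end{equation}
The sum over all pairs of times has reduced to one term for each interaction. The terms in $k_{j}^{2}$ are those of (\ref{Dyson}). Replacing $\Theta_{\Lambda}$ by $\Theta$ in (\ref{AL}) therefore gives, term by term,
\begin{equation}
\E\Big[e^{i\xi_{\Lambda}(F-F_{t}')}\langle\psi'|e^{-i\epsilon p^{2}}e^{-ip\cdot\xi_{\Lambda}(\varphi_{t}'-\varphi)}U_{\Lambda}(t)\,e^{-i\epsilon p^{2}}|\psi\rangle\Big]. \label{clL}
\end{equation}

The difference between (\ref{AL}) and (\ref{clL}) tends to zero by dominated convergence. Indeed the bound (\ref{Onsager}) does not depend on $p$, and $\int|\psi'(p')\psi(p)|d^{3}p\leq\Vert\psi'\Vert\Vert\psi\Vert$, so the majorant has the finite integral $2\Vert\psi'\Vert\Vert\psi\Vert\sum v^{n}I_{n}$. The amplitude $\mathcal{A}_{\Lambda}$ converges by section \ref{removal}. The average (\ref{clL}) converges by section \ref{sse}, because for smooth neutral $f$ the variables $\xi_{\Lambda}(f)$ converge in mean square to those of the uncut field, $\xi(f)$. We have proved the main result.

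\emph{For $a<1$, all $t>0$, all $\psi,\psi'\in L^{2}$ and all $\varphi,F,\varphi',F'$ as above,}
\begin{multline}
\langle\psi';\varphi',F'|e^{-iHt}|\psi;\varphi,F\rangle\\
=\E\Big[e^{i\xi(F-F_{t}')}\langle\psi'|e^{-i\epsilon p^{2}}e^{-ip\cdot\xi(\varphi_{t}'-\varphi)}\,U(t)\,e^{-i\epsilon p^{2}}|\psi\rangle\Big]. \label{main}
\end{multline}
The right-hand side contains no field operator, and the average is taken with an ordinary probability measure.

\subsection{Completeness of the states}

The restriction on the supports of $F$ and $F'$ loses no information, by the argument of Reeh and Schlieder \cite{ReSc}. Fix $\varphi$, and let $\Xi$ be orthogonal to all $|\psi;\varphi,F\rangle$. Varying $\psi$, and using a countable dense set of $F$, we find that for almost every $p$ the field vector $\Xi(p)$ is orthogonal to all the corresponding coherent states. Up to phases and one unitary displacement, these are the vectors $e^{i\hat{\xi}(F)}\Omega$. Their derivatives with respect to $F$ generate all products of creation operators $b^{\dagger}(g\tilde{F})$ on the vacuum. It thus suffices to show that the functions $g\tilde{F}$ span the one-photon space over the complex numbers.

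Let $h$ be orthogonal to all of them, and take for $F$ the derivative of an arbitrary test function supported in $s<0$. Then the distribution $\int_{0}^{\infty}h^{\ast}(\omega)\sqrt{\omega}\,e^{i\omega s}d\omega$ vanishes for $s<0$. It is the boundary value of a function analytic in the upper half-plane, so it vanishes identically. Hence $h=0$ and $\Xi=0$. The same reasoning applies to supports in $s>0$.

\emph{The initial states and the final states in (\ref{main}) each span a dense subspace. The classical averages therefore determine the operator $e^{-iHt}$.}

In particular they determine the amplitudes for emission and absorption of any number of photons. Their Laplace transforms give the resolvent of $H$, and with it the spectrum and the exact ground-state energy.

\subsection{Finite cutoff and the Coulomb potential\label{fin}}

There is also an exact identity in which the potential is neither renormalized nor subject to (\ref{cond}). Take $\chi(u)=1/(1+u^{2})$ with $\Lambda$ finite, and put $V$ in place of $V_{\Lambda}$ in (\ref{HL}). Let $\mu$ be any finite measure for which $V$ is real.

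The amplitude between bare vacuum states is given by (\ref{AL}), with $\varphi=\varphi'=\delta_{0}$, $F=F'=0$, and $e^{-N_{\Lambda}(\nu)/2}$ in place of $\E Y_{\Lambda}(\nu)$. For this cutoff $\sigma_{\Lambda}(s)=1-e^{-\Lambda s}$ when $s>0$. With $t_{0}=0$ and $t_{n+1}=t$, neutrality gives
\begin{equation*}
\Theta_{\Lambda}=-\epsilon\sum_{i,j}q_{i}\cdot q_{j}\,e^{-\Lambda|t_{i}-t_{j}|}=-\frac{\kappa}{2\Lambda}\int_{0}^{\infty}\frac{|\tilde{\nu}|^{2}\,d\omega}{1+\omega^{2}/\Lambda^{2}},
\end{equation*}
and consequently
\begin{equation}
e^{i\Theta_{\Lambda}-N_{\Lambda}(\nu)/2}=\exp\left[-\frac{\kappa}{2}\int_{0}^{\infty}\frac{|\tilde{\nu}|^{2}}{1-i\omega/\Lambda}\,\frac{d\omega}{\omega}\right]. \label{Drude}
\end{equation}

Now represent the \textsc{zpf}, with no form factor, by $J$ modes of frequencies $\omega_{j}=j\omega_{1}$:
\begin{equation*}
\xi(t)=\sum_{j=1}^{J}\sqrt{\kappa/j}\,(u_{j}\cos\omega_{j}t+u_{j}'\sin\omega_{j}t),\qquad \mathcal{E}_{f}=\sum_{j=1}^{J}\frac{\omega_{j}}{4}(u_{j}^{2}+u_{j}'^{\,2}).
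\end{equation*}
The $u_{j},u_{j}'$ are independent standard Gaussian vectors, and $\mathcal{E}_{f}$ is the energy of these modes, with mean $\omega_{j}/2$ per component. The weight $e^{2i\mathcal{E}_{f}/\Lambda}$ changes each unit variance into $1/(1-i\omega_{j}/\Lambda)$. The normalized weighted average of $e^{i\xi(\nu)}$ is thus (\ref{Drude}), with the integral replaced by a Riemann sum. Its modulus is at most one. It converges as $\omega_{1}\rightarrow0$ and $J\omega_{1}\rightarrow\infty$, since the integrand is continuous and $O(\omega^{-2})$.

Let $U_{\mathrm{cl}}(t)$ be the unitary propagator of $p^{2}/2m+p\cdot\dot{\xi}(t)+V(x)$. It equals the propagator of $p^{2}/2m+V(x+\xi(t))$, multiplied by $e^{-ip\cdot\xi(t)}$ on the left and $e^{ip\cdot\xi(0)}$ on the right. Its Dyson series therefore contains exactly the factors $e^{i\xi(\nu)}$, and after averaging it is dominated by $\sum(vt)^{n}/n!$.

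\emph{For every $\alpha$, every finite $\Lambda$ and all $t>0$,}
\begin{equation}
\langle\psi'\otimes\Omega|e^{-iH_{\Lambda}t}|\psi\otimes\Omega\rangle=\lim\frac{\E\big[e^{2i\mathcal{E}_{f}/\Lambda}\langle\psi'|U_{\mathrm{cl}}(t)|\psi\rangle\big]}{\E\big[e^{2i\mathcal{E}_{f}/\Lambda}\big]}. \label{finite}
\end{equation}
This covers the Coulomb field of a smooth nucleus. The point nucleus is reached by the further limit $K\rightarrow\infty$ of the truncated potential: the omitted part tends to zero in $L^{2}$, hence relative to $p^{2}$, so the Hamiltonians converge in the norm-resolvent sense. Here radiation reaction is just a phase proportional to the energy of the classical field. The price is an oscillating weight, which is absent from (\ref{main}).

\section{Radiative corrections and energy balance}

\subsection{Lamb shift and lifetimes\label{first}}

Let us see how the formulas of \cite{CPV} follow from (\ref{S}). The translation $e^{-ip\cdot\zeta_{\Lambda}}$ brings its Hamiltonian to the form $p^{2}/2m+p\cdot\dot{\xi}_{\Lambda}+e^{i\epsilon\nabla^{2}}V_{\Lambda}$. For a bound state $n$, with transition frequencies $\omega_{ln}=\mathcal{E}_{l}-\mathcal{E}_{n}$, the energy in the mean amplitude changes at order $\alpha$ by
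\begin{equation*}
-i\sum_{l}|p_{ln}|^{2}\int_{0}^{\infty}d\omega\,\omega^{2}g^{2}\int_{0}^{\infty}ds\,e^{-i\omega_{ln}s}\cos\omega s+\big(i\epsilon-\tfrac{1}{2}\ell_{\Lambda}\big)\langle\nabla^{2}V\rangle_{n}.
\end{equation*}
With the sum rule $\langle\nabla^{2}V\rangle_{n}=2\sum_{l}\omega_{ln}|p_{ln}|^{2}$, the limit $\Lambda\rightarrow\infty$ is
\begin{equation}
\delta\mathcal{E}_{n}=\frac{2\alpha}{3\pi}\sum_{l}\omega_{ln}^{3}|x_{ln}|^{2}\left[\ln\frac{\omega_{c}}{|\omega_{ln}|}-\frac{i\pi}{2}\,\mathrm{sign}\,\omega_{ln}+\frac{i\pi}{2}\right].
\end{equation}
The real part is Bethe's shift. The second term is due to the \textsc{zpf}, and the third to the factor $e^{i\epsilon\nabla^{2}}$. These two cancel for upward transitions. For downward transitions they add, and give $A_{nl}=(4\alpha/3)|\omega_{ln}|^{3}|x_{ln}|^{2}$. This is the equal sharing found in \cite{DDC,CPV}, and it identifies $e^{i\epsilon\nabla^{2}}$ with radiation reaction.

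\subsection{Energy balance beyond first order\label{balance}}

Put $L=\ln\omega_{c}$. By (\ref{ell}) and (\ref{V}), a change $\delta L$ acts on the right-hand side of (\ref{main}) as the substitution $V\rightarrow e^{\kappa\,\delta L\nabla^{2}/2}V$. The bounds of section \ref{sse} hold for complex $\mu$, so the average is an entire function of $L$. Since $\epsilon=\pi\kappa/4$, \emph{the radiation reaction in (\ref{S}) amounts exactly to the replacement $\omega_{c}\rightarrow i\omega_{c}$.}

Let $\mathcal{E}_{0}(L)$ be the ground level as a formal series in $\alpha$ at fixed $V$; its coefficients are real. If the reaction factor is dropped, the \textsc{zpf} alone produces the level $\mathcal{E}_{0}(L-i\pi/2)$. Its width is
\begin{equation}
\Gamma_{\mathrm{zpf}}=2\sin\Big(\frac{\pi}{2}\frac{\partial}{\partial L}\Big)\mathcal{E}_{0}(L),
\end{equation}
and radiation reaction cancels it at every order. The real part shows that the reaction also contributes to the shift, by the amount $[1-\cos(\frac{\pi}{2}\partial_{L})]\mathcal{E}_{0}$. The leading term is $\pi^{2}\kappa^{2}/32$ times the second derivative, at $s=0$, of the radiationless level in the potential $e^{s\nabla^{2}}V$:
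\begin{equation}
\delta\mathcal{E}_{0}^{\mathrm{rr}}=\frac{\tau^{2}}{32m^{2}}\left[\langle\nabla^{4}V\rangle_{0}-2\sum_{l\neq0}\frac{|(\nabla^{2}V)_{l0}|^{2}}{\omega_{l0}}\right]+O(\alpha^{3}).
\end{equation}
The conclusion of \cite{CPV} that the shift is due to the fluctuations alone is therefore special to first order.

The intensity of the field is singled out as well. Multiply the spectrum, and with it $\ell_{\Lambda}$, by a constant $\gamma>0$ with $\gamma a<1$, leaving $\epsilon$ unchanged. The result is Eq.~(\ref{S}) for the coupling $\gamma\alpha$ and the potential $e^{i(1-\gamma)\epsilon\nabla^{2}}V$. Since $|1-\gamma|\epsilon K^{2}<\pi/4$, for nonconstant $V$ this potential is real only when $\gamma=1$, that is, for the energy $\hbar\omega/2$ per mode.

\subsection{The phase-space equation and external fields}

The treatment in \cite{CPV} starts from a classical continuity equation in phase space. To find its exact counterpart, take the initial state $|\psi;\varphi,0\rangle_{\Lambda}$, with $\psi$ a normalized Schwartz function of Wigner function $R_{\psi}$. We use the cutoff of section \ref{sse}, and consider the observables
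\begin{equation*}
O=e^{\ell_{\Lambda}q^{2}/2}\,e^{i[q\cdot(x+\hat{\xi}^{>})+z\cdot p]},\qquad|q|\leq K.
\end{equation*}
They give the momentum distribution, the potential energy and the force.

In the representation (\ref{KH}) the free position operator is $X(s)=x+ps/m+\hat{\xi}(s)$. For each component, $[X(t),X(s)]=-i[t-s+\tau\sigma_{\Lambda}(t-s)]/m$. Expand $O(t)$ in nested commutators with the potential, and use $i[e^{iA},e^{iB}]=2\sin(\theta/2)e^{i(A+B)}$ for $[A,B]=i\theta$. The factor $e^{ip\cdot\hat{\xi}(\varphi)}$ of the initial state changes $X(s)$ into $x+p\,b_{\Lambda}(s)+\hat{\xi}(\delta_{s}-\varphi)$, where $b_{\Lambda}(s)=[s+\tau(\sigma_{\Lambda}\ast\varphi)(s)]/m$. With $k_{n+1}=q$, $t_{n+1}=t$ and $\nu=\sum_{j=1}^{n+1}k_{j}(\delta_{t_{j}}-\varphi)$, we obtain
\begin{multline}
\langle O(t)\rangle=\sum_{n}\int_{(n)}\E Y_{\Lambda}(\nu)\prod_{j=1}^{n}2\sin\frac{\theta_{j}}{2}\\
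\times\int d^{3}x\,d^{3}p\,R_{\psi}\exp i\Big[z\cdot p+\sum_{j=1}^{n+1}k_{j}\cdot\big(x+p\,b_{\Lambda}(t_{j})\big)\Big], \label{Ot}
\end{multline}
where
\begin{equation*}
\theta_{j}=k_{j}\cdot\Big[z+\frac{1}{m}\sum_{i>j}k_{i}\big(t_{i}-t_{j}+\tau\sigma_{\Lambda}(t_{i}-t_{j})\big)\Big].
\end{equation*}

Compare this with the following equation for a function $R(y,p,t)$:
\begin{equation}
\frac{\partial R}{\partial t}+\frac{p}{m}\cdot\nabla_{y}R=-i\int\mu(dk)\,e^{\ell_{\Lambda}k^{2}/2}(S_{k}-S_{-k})\big[e^{ik\cdot(y+\zeta_{\Lambda}(t))}R\big]. \label{Wigner}
\end{equation}
Here $(S_{k}R)(y,p)=R(y-\tau k/2m,\,p-k/2)$, and initially $R=R_{\psi}(y-\tau p/m,p)$. The right-hand side is a bounded operator on $L^{1}$, so the equation can be solved by iteration. Against a test function $e^{i(q'\cdot y+z'\cdot p)}$, the operator $-i(S_{k}-S_{-k})$ gives the factor $2\sin[k\cdot(z'+\tau q'/m)/2]$. Free motion during a time $s$ replaces $z'$ by $z'+q's/m$. After averaging, the iteration thus gives (\ref{Ot}) with $\sigma_{\Lambda}$ replaced by $1$.

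The majorant leading to (\ref{In}) also covers the extra charge at $t$, which only completes the exponent of the last gap from $a/2$ to $a$. Both series are therefore dominated by $\sum(2v)^{n}I_{n}$, and their integrands have the same limit.

\emph{For $a<1$ and all $t>0$, the following limits exist and are equal:}
\begin{equation}
\lim_{\Lambda\rightarrow\infty}\langle O(t)\rangle=\lim_{\Lambda\rightarrow\infty}\E\int d^{3}y\,d^{3}p\;e^{\ell_{\Lambda}q^{2}/2}e^{i[q\cdot(y+\zeta_{\Lambda}(t))+z\cdot p]}R(y,p,t). \label{OR}
\end{equation}

Equation (\ref{Wigner}) is local in time. It is Wigner's equation in the \textsc{zpf} with one change: each transfer of momentum $k/2$ is accompanied by a displacement $\tau k/2m$. If $S_{k}-S_{-k}$ is expanded to first order, it becomes the continuity equation for
\begin{equation*}
m\ddot{x}=f+\tau\dot{f}+eE,\qquad x=y+\zeta_{\Lambda},\qquad f=-\nabla V_{\Lambda}(x).
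\end{equation*}
This is the equation of motion of \textsc{sed}, with the reaction in the form of \cite{FO}. The omitted terms contain third and higher derivatives of the potential, in line with the analysis of Santos \cite{Santos}.

An additional classical field adds a continuous displacement $\eta(t)$ to $X(t)$ and to $\zeta_{\Lambda}(t)$. Each term of both series then acquires the same factor $\exp[i\sum k_{j}\cdot\eta(t_{j})]$, of modulus one. Hence (\ref{OR}) still holds, and may be averaged over $\eta$. Thermal radiation is a Gaussian mixture of such displaced vacua, so the addition of the Planck spectrum to $\rho_{0}$ gives the evolution in a thermal field to all orders.

\section{Concluding remarks}

For a quantum electron in the dipole approximation, the classical \textsc{zpf} reproduces \textsc{qed} without any expansion in $\alpha$. The reason is Eq.~(\ref{key}). Radiation emitted by a point dipole never returns to it, so the commutators of the field leave only a fixed phase for each transfer of momentum. The remaining effect of the vacuum is that of a real random field.

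The equivalence concerns averages. A single solution of (\ref{S}) does not conserve its norm, and a solution of (\ref{Wigner}) need not be positive. The results thus give no probabilistic account of individual atoms, nor do they justify a purely classical equation of motion for nonlinear forces. In a cavity the emitted radiation does return, and (\ref{sigma}) acquires delayed terms which the local factor in (\ref{S}) cannot represent. Retardation across the atom and spin are also left out; in particular, the removal of the cutoff beyond the dipole approximation, posed in \cite{HS}, is not addressed here.

\begin{thebibliography}{99}

\bibitem{Welton} T. A. Welton, Phys. Rev. \textbf{74}, 1157 (1948).

\bibitem{CPV} A. M. Cetto, L. de la Pe\~{n}a and A. Vald\'{e}s-Hern\'{a}ndez, Rev. Mex. F\'{\i}s. \textbf{59}, 433 (2013); arXiv:1301.6200.

\bibitem{DDC} J. Dalibard, J. Dupont-Roc and C. Cohen-Tannoudji, J. Physique \textbf{43}, 1617 (1982).

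\bibitem{ZCY} W. Zhou, S. Cheng and H. Yu, arXiv:2011.11481.

\bibitem{FLO} G. W. Ford, J. T. Lewis and R. F. O'Connell, Phys. Rev. Lett. \textbf{55}, 2273 (1985).

\bibitem{BNP} M. Bertini, D. Noja and A. Posilicano, J. Math. Phys. \textbf{46}, 102305 (2005); see also arXiv:math-ph/0609017.

\bibitem{Arai} A. Arai, J. Math. Phys. \textbf{31}, 2653 (1990).

\bibitem{Matsuzawa} Y. Matsuzawa, arXiv:2604.22316.

\bibitem{HS} C. Hainzl and R. Seiringer, Adv. Theor. Math. Phys. \textbf{6}, 847 (2002).

\bibitem{BCVV} J.-M. Barbaroux, T. Chen, V. Vougalter and S. Vugalter, arXiv:0903.1854.

\bibitem{Santos} E. Santos, arXiv:2212.03077.

\bibitem{FV} R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) \textbf{24}, 118 (1963).

\bibitem{SG} J. T. Stockburger and H. Grabert, Phys. Rev. Lett. \textbf{88}, 170407 (2002).

\bibitem{SM} J. T. Stockburger and C. H. Mak, J. Chem. Phys. \textbf{110}, 4983 (1999).

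\bibitem{Leggett} A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg and W. Zwerger, Rev. Mod. Phys. \textbf{59}, 1 (1987).

\bibitem{OIL} P. P. Orth, A. Imambekov and K. Le Hur, Phys. Rev. B \textbf{87}, 014305 (2013).

\bibitem{FZ} M. P. A. Fisher and W. Zwerger, Phys. Rev. B \textbf{32}, 6190 (1985).

\bibitem{Spohn} H. Spohn, \textit{Dynamics of Charged Particles and Their Radiation Field} (Cambridge University Press, 2004).

\bibitem{FO} G. W. Ford and R. F. O'Connell, Phys. Lett. A \textbf{157}, 217 (1991).

\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics}, Vols. I and II (Academic Press, 1972, 1975).

\bibitem{Bethe} H. A. Bethe, Phys. Rev. \textbf{72}, 339 (1947).

\bibitem{Froehlich} J. Fr\"{o}hlich, Commun. Math. Phys. \textbf{47}, 233 (1976).

\bibitem{JSW} J. Junnila, E. Saksman and C. Webb, Ann. Appl. Probab. \textbf{30}, 2099 (2020).

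\bibitem{ReSc} H. Reeh and S. Schlieder, Nuovo Cimento \textbf{22}, 1051 (1961).

\end{thebibliography}

\end{document}
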